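\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
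\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Cost of Model Uncertainty in Nonlinear Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A filter is computed from a model, which usually has to be learnt from the observations. We determine how much accuracy this costs when the signal is a uniformly elliptic diffusion in $\R^d$ with exponential tails, and the drift, diffusion coefficient, initial law and sensor function are all unknown. The drift and sensor need only be measurable, with linear growth. Over a long interval $[0,T]$, the minimax excess of the integrated mean square error over that of the true filter is
$$\exp\Big(\Theta\big(\sqrt{d\log T\log\log T}\big)\Big),$$
with absolute constants in the exponent. The excess error per unit time is thus $T^{-1+o(1)}$ in every dimension, almost as if only finitely many parameters were unknown. For $d\geq2$ the lower bound already holds with a known linear sensor. We also obtain the optimal rate, up to a factor $T^{o(1)}$, when the drift and sensor have bounded variation in time.

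Keywords: nonlinear filtering, parameter uncertainty, minimax regret, metric entropy, Wiener chaos.

MSC 2020: 60G35, 62M20, 93E11, 62C20, 62G20.
\end{abstract}

\section{Introduction}

The optimal estimate of a hidden diffusion, given noisy measurements, is its conditional expectation. To compute it one needs the dynamics of the signal and the response of the sensor, and these are seldom known. An observer who has to infer them from the measurements will do worse than one who is given the true model. The question is how much worse.

One response to this uncertainty is to guard against the least favourable model, as in the minimax filters of Martin and Mintz \cite{MM} and Verd\'u and Poor \cite{VP}. Allan and Cohen \cite{AC19}, whose paper is our starting point, consider a Kalman--Bucy model in which the sensor is known, while the drift and diffusion parameters are unknown functions of time. They make estimates through a nonlinear expectation, whose penalty function solves a Hamilton--Jacobi--Bellman equation. Their approach was later extended to uncertain sensors \cite{AC20} and to finite state signals \cite{Al}. It describes how uncertainty propagates through the filter, but the accuracy which can be attained is expressly left open in \cite{AC19}.

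A natural measure of accuracy is the \emph{regret}, the amount by which the accumulated error of an estimator exceeds that of the true filter. For regular models with finitely many constant parameters one expects it to grow logarithmically. Polylogarithmic bounds for predicting the output of a linear Gaussian system were proved by Tsiamis and Pappas \cite{TP}, Ghai et al.~\cite{Gh} and Rashidinejad, Jiao and Russell \cite{RJR}. Optimal prediction rates for hidden Markov models with finitely many states were found by Han, Jiang and Wu \cite{HJW}.

These results require the form of the model to be known, and much less is understood when it is not. De Castro, Gassiat and Le Corff \cite{DGL} allow nonparametric observation laws, with finitely many hidden states. Gassiat, Le Corff and Leh\'ericy \cite{GLL} prove identifiability and consistency for a class of discrete time models on general state spaces. We know of no minimax rate for filtering a diffusion with unknown coefficient functions, and there is reason to expect a poor one. Even if the signal is observed exactly, a drift with $s$ derivatives can be estimated only with squared error of order $T^{-2s/(2s+d)}$ (see Dalalyan and Rei\ss{} \cite{DR}), and observation noise adds a deconvolution problem.

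The purpose of this paper is to show that filtering is far easier than this suggests. We let the drift, the diffusion coefficient and the sensor be unknown functions, with no smoothness assumed of the drift or the sensor. We prove that the logarithm of the minimax regret is of the exact order $\sqrt{d\log T\log\log T}$. In particular the regret is smaller than every power of $T$, and larger than every power of $\log T$. No identifiability, observability or filter stability is assumed. The nearest analogue that we know is in empirical Bayes theory, where independent variables with an unknown distribution can be recovered from Gaussian noise with polylogarithmic regret; see Jiang and Zhang \cite{JZ} and the entropy bounds of Ghosal and van der Vaart \cite{GV}. There the law of an observation is linear in the unknown, and there are no dynamics to learn.

The rate can be explained as follows. On a short interval of length $\tau$, the solution of the Zakai equation is described, to accuracy $T^{-C}$, by its first $\ell\approx\log T/\log(1/\tau)$ Wiener chaoses. Since the signal semigroup is analytic in time, these reduce to $(\log T)^{O(\ell)}$ functionals of the observations, which are the same for all models. Since the semigroup is smoothing in space, each functional multiplies an operator of rank roughly $\tau^{-d/2}$. The ranges of these operators depend on the unknown model in an uncontrolled way. The law of the observations, however, does not change under a change of basis, so only the matrices have to be counted. Optimising over $\tau$ gives the rate.

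Several of our tools are known. The link between filtering and coding is due to Duncan \cite{Du}, Weissman \cite{We} and No and Weissman \cite{NW}, and averaging over a net follows Yang and Barron \cite{YB}. For chaos expansions of the filter see Ocone \cite{Oc} and Lototsky, Mikulevicius and Rozovskii \cite{LMR}. Likelihoods given by products of matrices are the observable operator models of Jaeger \cite{Ja}. Our contributions are the entropy bound for the whole class of models, and the construction showing that it is sharp. The results are statistical: the filter we construct averages a very large number of classical filters, and is not proposed as a practical algorithm.

In Section~\ref{SecSetting} we describe the models and state the main theorems. In Section~\ref{SecReform} we reduce the upper bound to a covering problem, which is solved in Section~\ref{SecLaws}. The lower bound is proved in Section~\ref{SecLower}. Section~\ref{SecExamples} treats parameters of bounded variation, and shows that ellipticity cannot simply be dropped.

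\section{Estimation with an unknown model}\label{SecSetting}

Fix $d,m\geq1$ and $M\geq4$. On $[0,T]$, let the signal $X$ in $\R^d$ and the observation $Y$ in $\R^m$ satisfy
\begin{gather*}
\rd X_t=\alpha_t(X_t)\,\rd t+\sqrt{\beta_t(X_t)}\,\rd B_t,\qquad X_0\sim\mu_0,\\
\rd Y_t=h_t(X_t)\,\rd t+\rd W_t,\qquad Y_0=0,
\end{gather*}
where $B$ and $W$ are standard Brownian motions and $W$ is independent of $(X,B)$. We call $\theta=(\alpha,\beta,h,\mu_0)$ a \emph{model}, and write $\|f\|_*=\sup_x|f(x)|/(1+|x|)$.

\begin{assumption}\label{Ass}
The coefficients are Borel functions of $(t,x)$, and for all $t\leq T$:
\begin{enumerate}[(i)]
\item $\|\alpha_t\|_*\leq M$ and $\|h_t\|_*\leq M$;
\item $\beta_t$ is symmetric and $M$-Lipschitz in $x$, with $M^{-1}I\leq\beta_t\leq MI$;
\item $\E\exp(|X^i_t|/M)\leq M$ for $i=1,\dots,d$.
\end{enumerate}
\end{assumption}

By (i) and (ii), the signal exists and is unique in law, also up to exit times \cite{SV}. We denote by $\cM$ the class of models which satisfy Assumption~\ref{Ass} and whose coefficients do not depend on time. Every stable Kalman--Bucy model with constant parameters and nondegenerate signal noise belongs to $\cM$ for some $M$ independent of $T$.

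We wish to estimate $Z_t=h_t(X_t)$. When $h$ is unknown the coordinates of $X$ cannot be identified, so this is the natural target. When $h(x)=cx$ for a known injective matrix $c$, estimating $Z$ is equivalent to estimating $X$. A \emph{filter} is a progressively measurable $\R^m$-valued functional $\hat Z$ of the path of $Y$. The best filter for the model $\theta$ is $q^\theta_t=\E^\theta[Z_t\,|\,\cY_t]$, where $(\cY_t)$ is the observation filtration, and the regret of $\hat Z$ is
\begin{align*}
\Reg_T(\hat Z,\theta)&=\E^\theta\int_0^T|\hat Z_t-Z_t|^2\,\rd t-\E^\theta\int_0^T|q^\theta_t-Z_t|^2\,\rd t\\
&=\E^\theta\int_0^T|\hat Z_t-q^\theta_t|^2\,\rd t.
\end{align*}

From now on $c$ and $C$ denote positive absolute constants, and $K$ denotes a constant depending only on $d,m,M$. Their values may change from line to line. We always suppose that $T$ exceeds a threshold depending only on $d,m,M$, and we put
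$$\Psi=\sqrt{d\log T\log\log T}.$$

\begin{theorem}\label{ThmMain}
We have
$$e^{c\Psi}\ \leq\ \inf_{\hat Z}\,\sup_{\theta\in\cM}\Reg_T(\hat Z,\theta)\ \leq\ e^{C\Psi}.$$
If $d\geq2$, the lower bound holds for a subclass in which only the drift is unknown. In this subclass $\beta=I$, and $h$ may be any given function with $\|h\|_*\leq M$ whose first component is $x_1$, such as $h(x)=x$ when $m=d$.
\end{theorem}

As in \cite{AC19}, we also wish to let the coefficients change with time.

\begin{definition}\label{DefS}
A model satisfying Assumption~\ref{Ass} belongs to $\cM_S$ if $[0,T]$ can be divided into at most $S$ intervals $J$ with the following property. In the interior of $J$ the function $\beta_t$ does not depend on $t$, and there are Borel functions $\bar\alpha,\bar h$ of $x$, depending on $J$, with $\|\bar\alpha\|_*,\|\bar h\|_*\leq M$ and
$$\int_J\big(\|\alpha_t-\bar\alpha\|_*^2+\|h_t-\bar h\|_*^2\big)\,\rd t\leq1.$$
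\end{definition}

\begin{theorem}\label{ThmVarying}
There is a filter $\hat Z$, depending only on $d,m,M$ and $T$, such that $\Reg_T(\hat Z,\theta)\leq Se^{C\Psi}$ for every $S\geq1$ and every $\theta\in\cM_S$.
\end{theorem}

Since $\cM\subset\cM_1$, this includes the upper bound of Theorem~\ref{ThmMain}.

\begin{remark}
The horizon need not be known. If Assumption~\ref{Ass} holds at all times and the coefficients do not depend on time, one may use on $[2^{j-1},2^j)$ the filter designed for the horizon $2^j$. The resulting factor of order $\log T$ is absorbed by $e^{C\Psi}$.
\end{remark}

\section{Reformulation as a covering problem}\label{SecReform}

By an \emph{observation law} we mean the law $P$ of $Y=\int_0^\cdot Z_t\,\rd t+W$, where $Z$ is any measurable process independent of $W$ with $\E\int_0^T|Z_t|^2\,\rd t<\infty$. We write $q^P$ for the corresponding filter $\E[Z_t\,|\,\cY_t]$. Finite mixtures and independent concatenations of observation laws are observation laws. We use the following known result, for which see \cite[Chapter~7]{LS} and \cite{Du,We}. Here $\KL$ denotes relative entropy.

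\begin{proposition}\label{PropInfo}
An observation law $P$ is equivalent to Wiener measure, with density $\exp\big(\int_0^Tq^P_t\cdot\rd Y_t-\frac12\int_0^T|q^P_t|^2\,\rd t\big)$, and $Y-\int_0^\cdot q^P_t\,\rd t$ is a $P$-Brownian motion. If $Q$ is another observation law, then
\begin{equation}\label{eq:info}
\E_P\int_0^T|q^Q_t-q^P_t|^2\,\rd t=2\KL(P\,\|\,Q).
\end{equation}
\end{proposition}

We therefore look for a single law $Q$ which is close in relative entropy to the observation law of every model. The first step is to make the state space compact.

On an interval $[a,a+1/(2M)]$, Assumption~\ref{Ass}(i) gives
$$\sup_t|X_t|\leq2|X_a|+1+2\sup_t\Big|\int_a^t\sqrt{\beta_s(X_s)}\,\rd B_s\Big|.$$
The first term has exponential tails by (iii), and the last has Gaussian tails by (ii). By a union bound we can thus fix $\rho=K\log T$ such that, in every model, the event $\Omega_0$ that $X$ stays in $(-\rho,\rho)^d$ throughout $[0,T]$ has probability at least $1-T^{-4}$. Put
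$$H=\big\lceil M(1+\sqrt d\,\rho)\big\rceil\leq K\log T,\qquad \T=\R^d/(4\rho\mathbb{Z})^d.$$
A \emph{periodic model} is a model on $\T$, with any initial law, such that $|\alpha|,|h|\leq H$ and Assumption~\ref{Ass}(ii) holds. Let $F\colon\R^d\to[-\rho,\rho]^d$ be the map obtained by repeated reflection in the faces of the cube. It is $1$-Lipschitz, $4\rho$-periodic in each coordinate, and equal to the identity on the cube. Composing the coefficients of $\theta$ with $F$ gives a periodic model $\theta^\circ$.

\begin{lemma}\label{LemFold}
If $\theta$ satisfies Assumption~\ref{Ass} and $|\hat Z|\leq H$, then $\Reg_T(\hat Z,\theta)\leq\Reg_T(\hat Z,\theta^\circ)+1$.
\end{lemma}

\begin{proof}
Regard $\theta^\circ$ as a model on $\R^d$ with initial law $\mu_0$. The laws of $(X,Y)$ in the two models agree on $\Omega_0$. Write $R$ and $R^\circ$ for the respective integrated mean square errors. Since $\E^\theta|Z_t|^4\leq K$, the Cauchy--Schwarz inequality gives $R(\hat Z)\leq R^\circ(\hat Z)+KH^2T^{-1}$. Let $\bar q$ be the projection of $q^\theta$ onto the ball of radius $H$. On $\Omega_0$ we have $|Z|\leq H$, and hence $|\bar q-Z|\leq|q^\theta-Z|$. Therefore
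$$R^\circ(q^{\theta^\circ})\leq R^\circ(\bar q)\leq R(q^\theta)+4H^2T^{-3},$$
and the result follows by subtraction.
\end{proof}

The generator of a periodic model is $\frac12\operatorname{div}(\beta\nabla)+b\cdot\nabla$, where $b=\alpha-\frac12\operatorname{div}\beta$ satisfies $|b|\leq KH$. After the scaling $(t,x)\mapsto(H^2t,Hx)$, the coefficients and ellipticity constants are bounded by $K$. For such operators on $\R^d$, Aronson \cite{Ar} bounds the fundamental solution over a time $t\leq1$ by $Kt^{-d/2}\exp(-|x-x'|^2/(Kt))$. Summing over the periods and undoing the scaling, we find that the transition density on $\T$ satisfies
\begin{equation}\label{eq:aronson}
p_{s,s+t}(x,x')\leq K_0t^{-d/2},\qquad 0<t\leq H^{-2},
\end{equation}
where $K_0$ depends only on $d$ and $M$.

Let $\cP$ be the set of observation laws on $[0,T]$ of periodic models whose coefficients do not depend on time, and whose initial law has a density bounded by $K_0H^d$. We measure the distance between two laws by the $L^1$ distance between their densities. The following is proved in the next section.

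\begin{theorem}\label{ThmCover}
There is a finite set $\cN\subset\cP$, with $\log|\cN|\leq e^{C\Psi}$, such that every element of $\cP$ is within distance $T^{-8}$ of an element of $\cN$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmVarying}]
We average over $\cN$ and, as in the coding of piecewise stationary sources \cite{Wi}, over restart times. Let $G$ be the number of multiples of $H^{-2}$ in $[0,T)$. A set $A$ of these points, containing $0$, cuts $[0,T]$ into segments. Let $Q_A$ be the observation law under which the increments on different segments are independent, and on each segment are distributed as follows: they are pure noise for a time $H^{-2}$, and then follow a law drawn uniformly from $\cN$. Choose $A$ at random, including each nonzero point independently with probability $1/G$, and let $Q$ be the resulting mixture. Then $Q\geq G^{-|A|}Q_A$ for each $A$. Our filter is $\hat Z=q^Q$, which is bounded by $H$.

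Let $\theta\in\cM_S$, and let $P^\circ$ be the observation law of $\theta^\circ$. In the rest of the proof all coefficients are composed with $F$. We can divide each interval of Definition~\ref{DefS} into $H^2$ pieces, on each of which
\begin{equation}\label{eq:piece}
\int\big(M\|\alpha_t-\bar\alpha\|_\infty^2+\|h_t-\bar h\|_\infty^2\big)\,\rd t\leq1.
\end{equation}
Round the left endpoints of all the pieces down to multiples of $H^{-2}$. This gives a set $A$ with $|A|\leq SH^2$. For each of its segments $[a,a']$, the interval $(a+H^{-2},a')$ is empty or lies in a single piece.

Fix a segment. Let $P$ be the conditional law under $P^\circ$, given $\cY_a$, of the increments of $Y$ on the segment. By the Markov property, it is the observation law of $\theta^\circ$ started at time $a$ from the conditional distribution of $X_a$. Define $P'$ from the same initial distribution by replacing $h$ with zero up to time $a+H^{-2}$, and $(\alpha,h)$ with $(\bar\alpha,\bar h)$ afterwards. By \eqref{eq:aronson}, $P'$ consists of pure noise followed by an initial portion of a law in $\cP$. Replacing this law with a nearest element of $\cN$ gives a law $P''$. We write $p,p',p''$ for the three densities.

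By Girsanov's theorem, the relative density of the joint laws of $(X,Y)$ underlying $P$ and $P'$ is the stochastic exponential of a martingale. By \eqref{eq:piece}, the quadratic variation of this martingale is at most $H^2H^{-2}+1=2$. Hence $\E_{P'}[(p/p')^2]\leq e^2$. Moreover $P'(p'>2p'')\leq2\|p'-p''\|_{L^1}\leq2T^{-8}$. The Markov and Cauchy--Schwarz inequalities give
$$P(p>2T^4p'')\leq P(p>T^4p')+P(p'>2p'')\leq(e^2+e\sqrt2)T^{-4}.$$
By Proposition~\ref{PropInfo}, $\log(p/p'')$ is the sum of $\frac12\int|q^P-q^{P''}|^2\,\rd t$ and the integral of $q^P-q^{P''}$ against a $P$-Brownian motion. Its norm in $L^2(P)$ is therefore at most $4H^2T$, and
$$\KL(P\,\|\,P'')\leq\log(2T^4)+CH^2T^{-1}\leq5\log T.$$
The law of the segment under $Q_A$ dominates $P''/|\cN|$. The chain rule for relative entropy now yields
$$\KL(P^\circ\,\|\,Q)\leq|A|\big(\log G+\log|\cN|+5\log T\big)\leq Se^{C\Psi}.$$
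We conclude by \eqref{eq:info} and Lemma~\ref{LemFold}.
\end{proof}

\section{Properties of the observation laws}\label{SecLaws}

In this section we prove Theorem~\ref{ThmCover}. Consider a periodic model as in the definition of $\cP$, with initial density $v_0$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(\T)$ and $L^2(\T)$, and $\|\cdot\|$ for the operator norm on $L^2(\T)$. Set
$$L=\lceil32\log T\rceil,\quad\lambda=\sqrt{\frac{L\log L}{d}},\quad\ell=\Big\lceil\frac{4L}{\lambda}\Big\rceil,\quad n=\lceil Te^\lambda\rceil,\quad\tau=\frac Tn.$$
For large $T$ we have $\frac12e^{-\lambda}\leq\tau\leq e^{-\lambda}$, and
\begin{equation}\label{eq:sizes}
d\lambda\leq C\Psi,\qquad(\ell+1)\log L\leq C\Psi,\qquad\ell+1\leq L,\qquad\Psi=o(L).
\end{equation}
Also, $e^\lambda$ eventually exceeds any fixed power of $KHL$.

\subsection{The signal semigroup}

Let $(P_s)$ be the transition semigroup of the signal, acting on densities. On $L^2(\T)$ it is the adjoint of the semigroup associated with the form
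$$\mathfrak a(u,w)=\frac12\int_\T\beta\nabla u\cdot\nabla\bar w-\int_\T(b\cdot\nabla u)\bar w,\qquad u,w\in W^{1,2}(\T).$$
When $w=u$, the modulus of the second integral is at most $\frac14\int\beta\nabla u\cdot\nabla\bar u+\kappa\|u\|_2^2$, with $\kappa=KH^2$. Thus
\begin{equation}\label{eq:form}
\operatorname{Re}\mathfrak a(u,u)+2\kappa\|u\|_2^2\ \geq\ \frac14\int_\T\beta\nabla u\cdot\nabla\bar u+\kappa\|u\|_2^2\ \geq\ |\operatorname{Im}\mathfrak a(u,u)|.
\end{equation}
A densely defined closed form with values in the sector $|\arg z|\leq\pi/4$ generates a holomorphic contraction semigroup on $|\arg z|<\pi/4$; see \cite[Chapter~1]{Ou}. As $\kappa\tau$ is small, it follows that
\begin{equation}\label{eq:analytic}
\|P_z\|\leq2\qquad\text{for}\quad|\arg z|<\pi/4,\ |z|\leq2\tau.
\end{equation}
Cauchy's estimate gives $\|\frac{\rd}{\rd s}P_s\|\leq4/s$ for $0<s\leq\tau$. Applying \eqref{eq:form} to $u=P_sv$, we obtain
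\begin{equation}\label{eq:gradient}
\|\nabla P_sv\|_2\leq Ks^{-1/2}\|v\|_2,\qquad0<s\leq\tau.
\end{equation}

The next lemma iterates this small gain of regularity. The device is used for elliptic equations with rough coefficients by Bebendorf and Hackbusch \cite{BH}, and also for parabolic equations by Koch, R\"uland and Salo \cite{KRS}.

\begin{lemma}\label{LemRank}
If $\tau/(4L)\leq s\leq\tau$, there is an operator of rank at most $e^{d\lambda}$ within distance $e^{-L}$ of $P_s$.
\end{lemma}

\begin{proof}
Let $t=s/L$, and let $\Pi$ be the projection onto the Fourier modes of frequency at most $Kt^{-1/2}$. By \eqref{eq:gradient}, we can choose $K$ so that $\|(I-\Pi)P_t\|\leq e^{-1}$. Then $(P_t)^L-((I-\Pi)P_t)^L$ is within $e^{-L}$ of $P_s$. It is a telescoping sum of $L$ products, each containing the factor $\Pi$. Its rank is therefore at most $L\rank\Pi\leq L(K\rho L\tau^{-1/2})^d\leq e^{d\lambda}$.
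\end{proof}

We now separate the dependence of $P_s$ on time from its dependence on the model. Let $\tau_j=(5/6)^j\tau$ and $s_*=\tau_{12L}$, so that $s_*\leq e^{-2L}$. For $a=(j,k)$ with $0\leq j<12L$ and $0\leq k<L$, define
$$g_a(s)=\Big(\frac{2(s-\tau_j)}{\tau_j}\Big)^k\mathbf 1_{(\tau_{j+1},\tau_j]}(s).$$
These $12L^2$ functions do not depend on the model, and $|g_a|\leq3^{-k}$. Call $a=(j,k)$ \emph{long} if $\tau_j\geq\tau/L$.

\begin{lemma}\label{LemSeparate}
There are real operators $D_a$, with $\|D_a\|\leq6$, such that $\tilde P_s=\sum_ag_a(s)D_a$ satisfies $\|\tilde P_s-P_s\|\leq11e^{-L}$ for $s_*<s\leq\tau$. If $a$ is long then $\rank D_a\leq e^{d\lambda}$.
\end{lemma}

\begin{proof}
The closed disc of centre $3\tau_j/4$ and radius $\tau_j/2$ lies in the region \eqref{eq:analytic}. For $s\in(\tau_{j+1},\tau_j]$ we therefore have the Taylor expansion
$$P_s=P_{\tau_j/4}P_{s-\tau_j/4}=P_{\tau_j/4}\sum_{k\geq0}\Big(\frac{2(s-\tau_j)}{\tau_j}\Big)^kE_{j,k},\qquad\|E_{j,k}\|\leq2.$$
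The terms of the series with $k\geq L$ have total norm at most $3^{1-L}$. Put $D_{(j,k)}=F_jE_{j,k}$, where $F_j$ is the approximation to $P_{\tau_j/4}$ from Lemma~\ref{LemRank} if $\tau_j\geq\tau/L$, and $F_j=P_{\tau_j/4}$ otherwise. Since $\|F_j\|\leq3$, the error is at most $3^{2-L}+2e^{-L}$.
\end{proof}

\subsection{The Zakai equation}

For the rest of this section $Y$ is a Brownian motion independent of $X$. Let
$$\Lambda=\exp\Big(\int_0^\tau h(X_t)\cdot\rd Y_t-\frac12\int_0^\tau|h(X_t)|^2\,\rd t\Big).$$
The solution operator of the Zakai equation on $[0,\tau]$ is given by $Uv(x')=\int v(x)U(x,x')\,\rd x$, where
$$U(x,x')=p_{0,\tau}(x,x')\,\E[\Lambda\,|\,X_0=x,\,X_\tau=x',\,Y].$$
We have $\E U(x,x')=p_{0,\tau}(x,x')$ and $\E U(x,x')^2\leq e^{H^2\tau}p_{0,\tau}(x,x')^2$. By \eqref{eq:aronson}, $U$ is almost surely a Hilbert--Schmidt operator, and
\begin{equation}\label{eq:Ubounds}
\E\|Uv\|_1\leq\|v\|_1,\qquad\E\|Uv\|_2\leq K\tau^{-d/4}\|v\|_1\leq T\|v\|_1.
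\end{equation}
Let $U_j$ be the same function of the increments of $Y$ on $[(j-1)\tau,j\tau]$. These operators are independent. By the Markov property, the density of the observation law with respect to Wiener measure is
\begin{equation}\label{eq:product}
p=\int_\T U_n\cdots U_1v_0.
\end{equation}

\begin{proposition}\label{PropChaos}
There are $N\leq e^{C\Psi}$ functionals $\psi_1,\dots,\psi_N$ of $Y|_{[0,\tau]}$, which do not depend on the model and satisfy $\E\psi_w^2\leq1$, with the following property. For each model there are real operators $A_1,\dots,A_N$, of rank and norm at most $e^{C\Psi}$, such that
$$\E\Big\|Uv-\sum_w\psi_wA_wv\Big\|_2\leq e^{-L/2}\|v\|_2\qquad\text{for all}\quad v\in L^2(\T).$$
\end{proposition}

\begin{proof}
Expanding the stochastic exponential $\Lambda$ in iterated It\^o integrals and averaging over $X$, we obtain the chaos expansion (cf.~\cite{Oc,LMR})
\begin{equation}\label{eq:chaos}
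Uv=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}\int_{0<t_1<\dots<t_k<\tau}P_{s_k}h_{i_k}P_{s_{k-1}}\cdots h_{i_1}P_{s_0}v\ \rd Y^{i_1}_{t_1}\cdots\rd Y^{i_k}_{t_k}.
\end{equation}
Here $h_i$ is multiplication by the $i$th component of $h$, and $s_0,\dots,s_k$ are the lengths of the intervals into which $t_1,\dots,t_k$ cut $[0,\tau]$. Let $\|v\|_2=1$. By the It\^o isometry, the terms of order $k$ have root mean square norm at most $2^{k+1}(mH^2\tau)^{k/2}\leq2e^{-k\lambda/4}$. Discarding all orders $k>\ell$ therefore causes an error of at most $e^{-L}$.

In the remaining terms, replace each $P_s$ by $\tilde P_s$, which vanishes for $s\leq s_*$. Where all the $s_j$ exceed $s_*$, Lemma~\ref{LemSeparate} shows that the integrand changes by at most $11(k+1)(3H)^ke^{-L}$. The rest of the simplex has volume at most $(k+1)e^{-2L}$, and there the integrand changes by at most $2(2H)^k$. By the It\^o isometry and \eqref{eq:sizes}, the total error is at most $(KH)^{\ell+1}e^{-L}\leq e^{-L/2}$.

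Now expand each $\tilde P_s$. The result is a sum over words $w=(a_0,i_1,a_1,\dots,i_k,a_k)$ with $k\leq\ell$, in which
$$\psi_w=\int g_{a_0}(s_0)\cdots g_{a_k}(s_k)\,\rd Y^{i_1}_{t_1}\cdots\rd Y^{i_k}_{t_k},\qquad A_w=D_{a_k}h_{i_k}\cdots h_{i_1}D_{a_0}.$$
Clearly $\E\psi_w^2\leq1$. The number of words and the norms $\|A_w\|$ are at most $L^{3(\ell+1)}\leq e^{C\Psi}$. Finally, $s_0+\dots+s_k=\tau$, so some $s_j$ is at least $\tau/L$. Hence $\psi_w=0$ unless $w$ contains a long index. We keep only the words which do, and for these $\rank A_w\leq e^{d\lambda}\leq e^{C\Psi}$.
\end{proof}

The approximating operators need not preserve positivity, and we have to compose $n$ of them. The following lemma shows that the errors nevertheless accumulate slowly.

\begin{lemma}\label{LemStable}
Let $\eta\leq T^{-7}$. Suppose that $\tilde U$ is a bounded operator depending measurably on $Y|_{[0,\tau]}$, with $\E\|(U-\tilde U)v\|_2\leq\eta\|v\|_2$ for all $v$, and that $\|v_0-\tilde v_0\|_2\leq\eta$. Then $\tilde p=\int_\T\tilde U_n\cdots\tilde U_1\tilde v_0$ satisfies $\E|p-\tilde p|\leq CT^6\eta$.
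\end{lemma}

\begin{proof}
Consider the norm $\|v\|_\circ=\|v\|_1+T^{-3}\|v\|_2$. For large $T$ we have $\|v\|_\circ\leq2T\|v\|_2$, $\|v_0\|_\circ\leq2$ and $n\leq T^2$. By \eqref{eq:Ubounds} and the hypothesis,
$$\E\|Uv\|_\circ\leq(1+T^{-2})\|v\|_\circ,\qquad\E\|(U-\tilde U)v\|_\circ\leq2T^4\eta\|v\|_\circ,$$
and hence $\E\|\tilde Uv\|_\circ\leq(1+2T^{-2})\|v\|_\circ$. By \eqref{eq:product}, $p-\tilde p$ is the integral of
$$\sum_{j=1}^n\tilde U_n\cdots\tilde U_{j+1}(U_j-\tilde U_j)U_{j-1}\cdots U_1v_0+\tilde U_n\cdots\tilde U_1(v_0-\tilde v_0).$$
In each product the factors are independent, so we may apply these bounds one at a time. This gives $\E|p-\tilde p|\leq e^2(4nT^4\eta+2T\eta)$.
\end{proof}

\subsection{Metric entropy}

\begin{proof}[Proof of Theorem~\ref{ThmCover}]
For each model, choose a subspace $\cV$ of real $L^2(\T)$ containing the constants, $v_0$, and the ranges of all the $A_w$. By Proposition~\ref{PropChaos}, we may take its dimension to be the same number $D\leq e^{C\Psi}$ for every model. Choose an orthonormal basis of $\cV$ whose first element is the constant $|\T|^{-1/2}$.

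In this basis, $v_0$ and the restrictions $A_w|_\cV$ are described by $D+ND^2$ real numbers, each of modulus at most $e^L$. Round these to the nearest multiples of $e^{-L}$, and call the resulting array the \emph{code} of the model. The logarithm of the number of possible codes is at most $CL(D+ND^2)\leq e^{C\Psi}$.

Let $\tilde v_0\in\cV$ be the rounded vector. Let $\tilde A_w$ act by the rounded matrix on $\cV$, and agree with $A_w$ on $\cV^\perp$. Then $\|\tilde A_w-A_w\|$ and $\|\tilde v_0-v_0\|_2$ are at most $De^{-L}$. Since $NDe^{-L}\leq e^{-L/2}$, the operator $\tilde U=\sum_w\psi_w\tilde A_w$ satisfies the hypotheses of Lemma~\ref{LemStable} with $\eta=2e^{-L/2}\leq2T^{-16}$. Thus $\E|p-\tilde p|\leq\frac12T^{-8}$.

Now $\tilde U$ preserves $\cV$, and the integral of an element of $\cV$ is $|\T|^{1/2}$ times its first coordinate. As the $\psi_w$ are the same for all models, the random variable $\tilde p$ is determined by the code alone, whatever the subspace $\cV$ may be. Two models with the same code therefore have observation laws within distance $T^{-8}$. We obtain $\cN$ by choosing one model for each code which occurs.
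\end{proof}

\section{Optimality of the rate}\label{SecLower}

To prove the lower bound in Theorem~\ref{ThmMain}, we shall store $e^{c\Psi}$ bits in a coefficient of the model, in such a way that they can be recovered from the observations. By \eqref{eq:info}, any filter must pay for this information.

The letters $a,b,k,n,v$ are given new meanings in this section. Fix $1\leq k\leq d$, and let $\xi$ be the stationary Ornstein--Uhlenbeck process in $\R^k$,
$$\rd\xi_t=-\tfrac12\xi_t\,\rd t+\rd B_t,\qquad\xi_0\sim N(0,I).$$
Let $r$ be an integer, sufficiently large in terms of $k$, and put
$$b=2r+1,\qquad n=kb,\qquad\Gamma=4b,\qquad\nu_i=\Gamma^{4r+i}\quad(0\leq i\leq2r).$$
Choose disjoint sets $\cS_1,\dots,\cS_k$, each consisting of $\lfloor r!/k\rfloor$ permutations of $\{1,\dots,r\}$. Our bits are indexed by $\cS=\cS_1\times\dots\times\cS_k$. Each will be read from a single moment of order $n$.

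\begin{proposition}\label{PropBits}
There are functions $g_\ve\colon\R^k\to[-2,2]$, for $\ve\in\{0,1\}^\cS$, and for each $\pi\in\cS$ there are disjoint intervals $J_1,\dots,J_n\subset[0,1]$ of length $\Gamma^{-12r}$, such that whenever $t_j\in J_j$,
$$\E\prod_{j=1}^ng_\ve(\xi_{t_j})\ \begin{cases}\ \geq r^{-5kr}&\text{if }\ve_\pi=1,\\ \ \leq\frac12r^{-5kr}&\text{if }\ve_\pi=0.\end{cases}$$
\end{proposition}

The idea is that a time gap $s$ suppresses the spatial frequencies much larger than $s^{-1/2}$. A pattern of gaps thus imposes a pattern of upper bounds on partial sums of frequencies. We first construct sets of frequencies, each of which can meet only one of our patterns.

For a permutation $\sigma$ of $\{1,\dots,r\}$, consider the directed cycle on $\{0,\dots,2r\}$ given by
\begin{equation}\label{eq:cycle}
0\to r+\sigma(1)\to1\to r+\sigma(2)\to2\to\cdots\to r+\sigma(r)\to r\to0.
\end{equation}
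It has $b$ edges. Let $\omega_0=0$ and $\omega_i=\nu_i$ for $i\geq1$, and give the edge $i\to i'$ the frequency $\omega_{i'}-\omega_i$. For $\sigma=(\sigma_1,\dots,\sigma_k)\in\cS$, a \emph{$\sigma$-step} is a choice of a coordinate $l$, an edge of the cycle of $\sigma_l$, and a sign. We identify it with the vector in $\R^k$ whose only nonzero entry is the signed frequency, in coordinate $l$. There are $2n$ such steps.

Given $\pi\in\cS$, let $0=v_0,v_1,\dots,v_n=0$ be the vertices visited on going round the cycles of $\pi_1,\dots,\pi_k$ in turn. A sequence of steps $a_1,\dots,a_n$, with partial sums $\kappa_j=a_1+\dots+a_j$, is \emph{$\pi$-admissible} if
$$|\kappa_j|<\tfrac12\Gamma\nu_{v_j}\qquad\text{for}\quad j=1,\dots,n.$$

\begin{lemma}\label{LemCycles}
A $\pi$-admissible sequence of $\sigma$-steps exists if and only if $\sigma=\pi$. Every such sequence has $\kappa_n=0$ and $|\kappa_j|\leq\nu_{v_j}$ for all $j$.
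\end{lemma}

\begin{proof}
If $\sigma=\pi$, we may traverse the cycles in order. Conversely, take an admissible sequence and consider its first $b$ steps. For $j\leq b$, each coordinate of $\kappa_j$ has the form $\sum_{i\geq1}z_i\omega_i$, where $z_i$ is the signed number of uses of the edge entering $i$, minus that of the edge leaving $i$. We have $\sum_i|z_i|\leq2b$. If $i$ is the largest index with $z_i\neq0$, the sum has modulus at least $(1-2b/\Gamma)\nu_i=\frac12\Gamma\nu_{i-1}$. Thus
\begin{equation}\label{eq:closed}
\text{after step $j$, in every coordinate, $z_i=0$ for all $i>v_j$.}
\end{equation}

Since $v_b=0$, all the $z_i$ vanish after step $b$. In each coordinate, the $b$ edges have then been used the same signed number of times. As $b$ is odd, some coordinate $l$ has received an odd number of steps, and there this signed number is nonzero. It follows that all $b$ steps are in coordinate $l$, and that they use each edge of the cycle of $\sigma_l$ once, with a common sign.

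Say that a vertex $i\geq1$ is \emph{open} when exactly one of its two edges has been used, that is, when $z_i\neq0$. Call the vertices $i>r$ \emph{peaks}. By \eqref{eq:closed}, a peak can be open only after the steps $1,3,\dots,2r-1$. Its two edges are therefore used at steps $2j-1$ and $2j$, for some $j\leq r$. Different peaks have no edge in common, so there is a permutation $\phi$ such that the peak used at these steps is $r+\sigma_l(\phi(j))$. The edge $r\to0$ is used last.

By \eqref{eq:closed} at step $2j-1$, we have $\sigma_l(\phi(j))\leq\pi_1(j)$ for all $j$. Both sides are permutations, so equality holds. After step $2j$ the vertex $\max\{\phi(1),\dots,\phi(j)\}$ is open, and so it is at most $v_{2j}=j$. Hence $\phi$ is the identity, and $\sigma_l=\pi_1$. As the sets $\cS_l$ are disjoint, $l=1$.

Up to sign, the first coordinate of $\kappa_{2j}$ is now $\omega_j$. That of $\kappa_{2j-1}$ is $\omega_i$ or $\omega_{j-1}+\omega_j-\omega_i$, where $i=v_{2j-1}$. This proves the required bounds for the first $b$ steps. Since $\kappa_b=0$, the same argument applies to each subsequent group of $b$ steps, and gives $\sigma_2=\pi_2,\dots,\sigma_k=\pi_k$.
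\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBits}]
Since $|\cS|\leq r^{kr}$, we can choose points $x_\sigma\in[0,1]^k$, for $\sigma\in\cS$, at mutual distances at least $r^{-r}$. With $u=r^{-2r}$, define
$$\chi_\sigma(x)=e^{-|x-x_\sigma|^2/(2u^2)},\qquad f_\sigma(x)=\frac1{2n}\sum_{\sigma\text{-steps }a}e^{\ri a\cdot x},\qquad g_\ve=\sum_{\sigma\in\cS}\ve_\sigma\chi_\sigma f_\sigma.$$
The functions $f_\sigma$ are real and bounded by $1$. At any point, all but one of the $\chi_\sigma$ are at most $\exp(-r^{2r}/8)$, so $|g_\ve|\leq2$.

Fix $\pi$. Let the intervals $J_j$ have length $\nu_{2r}^{-2}=\Gamma^{-12r}$, with $J_1$ starting at $0$ and $J_{j+1}$ starting $2\nu_{v_j}^{-2}$ after $J_j$ does. For $t_j\in J_j$, the gaps $s_j=t_{j+1}-t_j$ satisfy
\begin{equation}\label{eq:gaps}
1\leq s_j\nu_{v_j}^2\leq3,
\end{equation}
and all the times lie in $[0,\Delta]$, where $\Delta=3n\Gamma^{-8r}$. Let $\Omega_1$ be the event that the oscillation of $\xi$ on $[0,\Delta]$ is at most $\Gamma^{-3r}$. Gaussian tail bounds give $\P(\Omega_1^c)\leq\exp(-r^r)$. We expand $\E\prod_jg_\ve(\xi_{t_j})$ as a sum over $\cS^n$, and distinguish three kinds of term.

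\emph{Terms with two different indices.} On $\Omega_1$, one of the Gaussian factors is evaluated at distance at least $r^{-r}/3$ from its centre. Each such term thus has modulus at most $\exp(-r^{2r}/18)+\exp(-r^r)$. There are at most $r^{krn}$ of them, so their total is at most $e^{-r^2}$ in modulus.

The remaining terms add up to
\begin{equation}\label{eq:diagonal}
\sum_\sigma\frac{\ve_\sigma}{(2n)^n}\sum_aI(\sigma,a),\qquad I(\sigma,a)=\E\prod_{j=1}^n\chi_\sigma(\xi_{t_j})e^{\ri a_j\cdot\xi_{t_j}},
\end{equation}
where $a$ runs over all sequences of $n$ $\sigma$-steps.

\emph{Sequences which are not admissible.} For a standard Gaussian vector $G$ we have $\chi_\sigma(x)=\E e^{\ri G\cdot(x-x_\sigma)/u}$. With independent copies $G_j$, it follows that $|I(\sigma,a)|\leq\E e^{-\Sigma/2}$, where $\Sigma$ is the conditional variance of $\sum_j(a_j+G_j/u)\cdot\xi_{t_j}$ given the $G_j$. By reversibility, $\xi_{t_j}$ is the sum of $e^{-s_j/2}\xi_{t_{j+1}}$ and a Gaussian vector of covariance $(1-e^{-s_j})I$ which is independent of the later values. Hence
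$$\Sigma=\sum_{j=1}^n\gamma_j\Big|\sum_{i\leq j}e^{-(t_j-t_i)/2}\Big(a_i+\frac{G_i}u\Big)\Big|^2,$$
where $\gamma_j=1-e^{-s_j}$ for $j<n$, and $\gamma_n=1$. By \eqref{eq:gaps}, $\gamma_j\geq\frac12\nu_{v_j}^{-2}$ for all $j$.

With probability at least $1-e^{-r^2}$ we have $|G_i|\leq r^r$ for all $i$. The $j$th inner sum then differs from $\kappa_j$ by at most $n(\Delta\nu_{2r}+r^{3r})\leq\nu_0$. At an index where admissibility fails, it therefore has modulus at least $\frac14\Gamma\nu_{v_j}$, so that $\Sigma\geq\Gamma^2/32\geq2r^2$. Thus $|I(\sigma,a)|\leq2e^{-r^2}$, and these sequences contribute at most $2r^{kr}e^{-r^2}$ in modulus to \eqref{eq:diagonal}.

\emph{Admissible sequences.} By Lemma~\ref{LemCycles}, we have $\sigma=\pi$ and $\kappa_n=0$, so that $\sum_ja_j\cdot\xi_{t_j}=-\sum_{j<n}\kappa_j\cdot(\xi_{t_{j+1}}-\xi_{t_j})$. We compare $I(\pi,a)$ with
\begin{align*}
I_0&=\E\Big[\chi_\pi(\xi_{t_1})^n\exp\Big(-\ri\sum_{j<n}\kappa_j\cdot(B_{t_{j+1}}-B_{t_j})\Big)\Big]\\
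&=\E\big[\chi_\pi(\xi_{t_1})^n\big]\exp\Big(-\frac12\sum_{j<n}s_j|\kappa_j|^2\Big)\ \geq\ K^{-1}u^kn^{-k/2}e^{-3n/2},
\end{align*}
where we have used \eqref{eq:gaps} and $|\kappa_j|\leq\nu_{v_j}$. If $|\xi_{t_1}-x_\pi|>ur$, both integrands have modulus at most $e^{-r^2/2}$. The event $|\xi_{t_1}-x_\pi|\leq ur$ has probability at most $K(ur)^k$. On its intersection with $\Omega_1$, the moduli of the two integrands differ by at most $n\Gamma^{-3r}/u$, and their phases by at most $K\Delta\nu_{2r}$. Both quantities are at most $Knr^{-r}$. Therefore
$$|I(\pi,a)-I_0|\leq Kn(ur)^kr^{-r}+4e^{-r^2/2}\leq\tfrac12I_0$$
for large $r$.

Every admissible sequence thus has $\operatorname{Re}I(\pi,a)\geq\frac12I_0>0$, and there is at least one. The real part of their total contribution to \eqref{eq:diagonal} is $\ve_\pi$ times a number no smaller than
$$K^{-1}(2n)^{-n}u^kn^{-k/2}e^{-3n/2}=r^{-(4+o(1))kr}.$$
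All other contributions are $o(r^{-5kr})$, which proves the result.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{ThmMain}]
We consider two families of models indexed by $\ve$, both with $\beta=I$.
\begin{enumerate}[(a)]
\item Take $k=d$, $X=\xi$ and $h=(g_\ve,0,\dots,0)$.
\item For $d\geq2$, take $k=d-1$ and $X=(X^1,\xi)$, where $X^1_0=0$ and
$$\rd X^1_t=\big(g_\ve(\xi_t)-X^1_t\big)\rd t+\rd B'_t$$
for an independent Brownian motion $B'$. The sensor is the given function with first component $x_1$.
\end{enumerate}
In (b), $X^1_t$ is the sum of a variable bounded by $2$ and a centred Gaussian of variance at most $\frac12$. As $M\geq4$, both families lie in $\cM$.

Fix $\pi\in\cS$, and let $\varphi_j$ be the symmetric triangular function supported on $J_j$ with integral $1$. Set $\zeta_j=\int\varphi_j\,\rd Y^1$ in case (a), and $\zeta_j=\int(\varphi_j-\varphi_j')\,\rd Y^1$ in case (b). In the second case, integration by parts gives $\int(\varphi_j-\varphi_j')X^1_t\,\rd t=\int\varphi_j\,(X^1_t\,\rd t+\rd X^1_t)$. In both cases, therefore,
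$$\zeta_j=\int\varphi_j(t)g_\ve(\xi_t)\,\rd t+N_j,$$
where the $N_j$ are centred Gaussian variables of variance at most $C\Gamma^{36r}$, independent of each other and of $\xi$. The mean of $\Xi=\zeta_1\cdots\zeta_n$ thus obeys the bounds of Proposition~\ref{PropBits}, and $\E\Xi^2\leq\exp(Ckr^2\log r)$.

For $0\leq i<\lfloor T\rfloor$, let $\Xi_i$ be the same statistic computed on $[i,i+1]$. These variables have the same law, and are conditionally independent given $\xi$. Since $\xi$ is a stationary reversible Markov process with spectral gap $\frac12$, we have $|\operatorname{Cov}(\Xi_i,\Xi_{i'})|\leq e^{-(|i-i'|-1)/2}\,\E\Xi^2$. Estimate $\ve_\pi$ by comparing their average with $\frac34r^{-5kr}$. By Chebyshev's inequality, the probability of error is at most $T^{-1}\exp(C_1kr^2\log r)$, for an absolute constant $C_1\geq1$. We now choose
$$r=\bigg\lfloor\sqrt{\frac{\log T}{2C_1k\log\log T}}\bigg\rfloor.$$
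Then the probability of error is at most $T^{-1/2}$, for every $\ve$ and $\pi$. Since $k\geq d/2$, we also have $\log|\cS|\geq\frac12kr\log r\geq c\Psi$ for large $T$.

Let $\ve$ be uniformly distributed. Write $\theta_\ve$ for the models, $P_\ve$ for their observation laws and $Q$ for the mixture. As the bits are independent, Fano's inequality shows that the mutual information satisfies
$$\mathcal I(\ve;Y)\geq\sum_{\pi\in\cS}\mathcal I(\ve_\pi;Y)\geq\tfrac12|\cS|.$$
The filter $q^Q$ minimises the mean square error averaged over $\ve$, and hence also the averaged regret. By \eqref{eq:info}, every filter $\hat Z$ therefore satisfies
$$\max_\ve\Reg_T(\hat Z,\theta_\ve)\geq2^{-|\cS|}\sum_\ve2\KL(P_\ve\,\|\,Q)=2\,\mathcal I(\ve;Y)\geq e^{c\Psi}.$$
Together with Theorem~\ref{ThmVarying}, this completes the proof of Theorem~\ref{ThmMain}.
\end{proof}

\section{Examples}\label{SecExamples}

\begin{example}[Parameters of bounded variation]
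Suppose that Assumption~\ref{Ass} holds and that $\beta$ does not depend on time. Suppose also that $t\mapsto(\alpha_t,h_t)$ has total variation at most $V$ in the norm $\|\alpha\|_*+\|h\|_*$. For the linear model of \cite{AC19} this is the usual variation of the drift and sensor parameters.

Let $S=1+\lfloor(TV^2)^{1/3}\rfloor$. We can cut $[0,T]$ into at most $2S$ intervals, each of length at most $T/S$ and with variation at most $V/S$ in its interior. As $TV^2/S^3\leq1$, the model lies in $\cM_{2S}$. The filter of Theorem~\ref{ThmVarying}, which does not use $V$, therefore has regret at most
$$\big(1+T^{1/3}V^{2/3}\big)e^{C\Psi}.$$

For $2T^{-1/2}\leq V\leq T$ this is optimal up to the factor $e^{C\Psi}=T^{o(1)}$. Indeed, let $S'=\lfloor(TV^2/4)^{1/3}\rfloor$. On $S'$ equal intervals, let the first component of $h_t$ take independent values $\pm\sqrt{S'/T}$, constant in $x$, and let the other components vanish. The variation is at most $V$. Each sign is observed at unit signal to noise ratio, so the mutual information, and hence the minimax regret, is at least $cS'$. This is the known rate for tracking a single real parameter (see Baby and Wang \cite{BW}). Tracking an entire nonlinear model costs at most a factor $T^{o(1)}$ more.
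\end{example}

\begin{example}[A signal without noise]
Let $d=2$, $m=1$ and $\beta=0$, and let $X$ rotate at unit speed on the unit circle from a known starting point. Divide the circle into $\lceil T\rceil$ equal arcs, and let $h$ take independent values $\pm1$ on them. Assumption~\ref{Ass} holds, except for ellipticity. The true filter makes no error. However, each arc is observed for a total time of at most $2$, so the expected posterior variance of its sign stays above an absolute constant. Every filter therefore has worst case regret at least $cT$. The subpolynomial rate in Theorem~\ref{ThmMain} thus depends on the noise in the signal, which hides the fine structure of the model even from the true filter.
\end{example}

\end{document}
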